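\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{introtheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\sS}{\mathcal S}
\newcommand{\sF}{\mathcal F}
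\newcommand{\sG}{\mathcal G}
\newcommand{\sO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\piA}{\pi_0^{\A^1}}
\newcommand{\Sing}{\mathrm{Sing}_*^{\A^1}}
\newcommand{\ideal}[1]{\langle #1\rangle}

\begin{document}
\title{Naive and genuine $\A^1$-homotopies on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective surface over an arbitrary field, which is geometrically birationally ruled over a curve of genus $>0$. We prove that the sheaves of naive and genuine $\A^1$-connected components of $X$ are isomorphic. This removes the hypotheses on the field and on the dimension of the source from a theorem of Balwe and Sawant, and corrects their description of the genuine components. We go on to show that the two sheaves agree for every smooth projective surface in characteristic $0$. This fails for threefolds.
\end{abstract}

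\maketitle

\section{Introduction}

Two morphisms from a scheme $U$ to a smooth scheme $X$ over a field $k$ can be homotopic in two senses. They may be joined by a chain of morphisms $U\times\A^1\to X$, or they may become equal in the $\A^1$-homotopy category $\mathcal H(k)$ of Morel and Voevodsky \cite{MV}. After Nisnevich sheafification, these relations define the sheaves of \emph{naive} and of \emph{genuine} $\A^1$-connected components of $X$, together with an epimorphism
\begin{equation}
\label{eqn comparison}
\sS(X)\longrightarrow\piA(X).
\end{equation}

Asok and Morel conjectured that \eqref{eqn comparison} is an isomorphism \cite[Conjecture 2.2.8]{AM}. For proper $X$, they proved that it is bijective on finitely generated separable field extensions of $k$ \cite[Theorem 2.4.3]{AM}. Balwe, Hogadi and Sawant found a smooth proper counterexample of dimension $>2$, and proved the conjecture for proper non-uniruled surfaces over a perfect field \cite{BHS}. It also holds for smooth proper retract rational varieties over an infinite field, by a theorem of Balwe and Rani \cite{BR}.

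Surfaces birationally ruled over a curve of genus $>0$ are harder, because a homotopy class in such a surface is in general not determined at the generic point of $U$. For these surfaces, Balwe and Sawant \cite[Theorem 1]{BS-naive} showed that \eqref{eqn comparison} is bijective on smooth henselian local schemes of dimension $\leq1$, provided that $k$ is algebraically closed of characteristic $0$. Our main result is that neither restriction is needed. All surfaces below are geometrically connected.

\begin{introtheorem}
\label{theorem ruled}
Let $k$ be any field and let $X$ be a smooth projective surface over $k$ such that $X_{\bar k}$ is birationally ruled over a curve of genus $>0$. Then $\sS(X)\to\piA(X)$ is an isomorphism of Nisnevich sheaves. Equivalently,
\[
\sS(X)(U)\longrightarrow\piA(X)(U)
\]
is a bijection for smooth henselian local schemes $U$ over $k$ of every dimension.
\end{introtheorem}

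This is contrary to a statement in the literature. For a non-minimal $X$, the sheaf $\piA(X)$ is identified in \cite[Theorem 1.5(b)]{BS-ruled} with the iterate $\sS^2(X)=\sS(\sS(X))$, and \cite[Theorem 2]{BS-naive} shows that $\sS(X)\neq\sS^2(X)$. The inequality is correct, but the identification is not. In Remark \ref{remark example} we check directly that the two sections used in \cite{BS-naive} to distinguish $\sS(X)$ from $\sS^2(X)$ remain distinct in $\piA(X)$. Our proofs do not depend on the results of these two papers.

Combining Theorem \ref{theorem ruled} with \cite{BHS} and with a deformation argument for geometrically rational surfaces, we obtain the following.

\begin{introtheorem}
\label{theorem surfaces}
Let $X$ be a smooth projective surface over a perfect field $k$. Assume that $X_{\bar k}$ is either birationally ruled or not uniruled. Then $\sS(X)\to\piA(X)$ is an isomorphism. In particular, the conjecture of Asok and Morel holds for all smooth projective surfaces over a field of characteristic $0$.
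\end{introtheorem}

We do not know what happens for the surfaces in positive characteristic that are uniruled without being geometrically ruled. The bound on the dimension of $X$ cannot be improved, as a short construction in the spirit of \cite[Section 4]{BHS} shows.

\begin{introtheorem}
\label{theorem threefold}
Over every algebraically closed field there exist a smooth projective threefold $X$ and a smooth henselian local scheme $U$ of dimension $1$ such that $\sS(X)(U)\to\piA(X)(U)$ is not injective.
\end{introtheorem}

To prove Theorem \ref{theorem ruled}, we pull the ruling back to $U$ and work over $U$. Section \ref{section homotopies} explains why one may pass to a fibre of any morphism to an $\A^1$-invariant sheaf. In Section \ref{section models} we do so repeatedly, and replace the ruled surface by the complement of a subset $W$ of codimension $2$ in $\PP^1_U$. This step combines the divisorial invariant of \cite[Proposition 3.7]{BS-ruled} with a form of N\'eron's smoothening process \cite[Chapter 3]{BLR}. Section \ref{section open} contains the key point. Line bundles on $\PP^1_U$ trivialized along $W$ give an invariant of genuine homotopy classes, and sections with the same invariant can be joined by explicit naive homotopies. Relative Picard groups are familiar as homotopy invariants from \cite{SV}; here it is essential to use the groupoid instead of its sheaf of isomorphism classes. The three theorems are proved in Section \ref{section proofs}.

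\section{\texorpdfstring{$\A^1$}{A1}-homotopies over a henselian base}
\label{section homotopies}

\begin{notation}
Throughout, $U=\Spec R$ is a \emph{smooth henselian local scheme} over $k$, that is, the henselization of a smooth $k$-scheme at a point. We write $\fm$, $\kappa$ and $K$ for the maximal ideal, the residue field and the fraction field of $R$, and $u$ for the closed point of $U$. The ring $R$ is factorial. A prime element $f$ determines a point $\eta_f\in U$, with residue field $\kappa(f)$. We denote by $Sm/U$ the Nisnevich site of smooth separated $U$-schemes of finite type, and by $L_{\A^1}$ the $\A^1$-localization of simplicial presheaves on it. Every $U$-scheme, smooth or not, defines a sheaf on $Sm/U$.
\end{notation}

\begin{definition}
Let $\sF$ be a sheaf of sets on $Sm/U$. \emph{Chain homotopy} is the equivalence relation on $\sF(U)$ generated by $h|_0\sim h|_1$, for $h\in\sF(\A^1_U)$. Two elements of $\sF(U)$ are \emph{genuinely homotopic in $\sF$} if they lie in the same component of $(L_{\A^1}\sF)(U)$.
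\end{definition}

\begin{remark}
\label{remark base change}
Let $X$ be smooth over $k$. The stalk $\sS(X)(U)$ is $X(U)$ modulo chain homotopy, and it surjects onto $\piA(X)(U)$ by \cite[\S2, Corollary 3.22]{MV}. Suppose that $x,x'\in X(U)$ have the same image in $\piA(X)(U)$. Then they are induced, through a morphism from $U$ to a smooth $k$-scheme $V$, by two morphisms $V\to X$ that agree in $\mathcal H(k)$. Apply the base change functor $\mathcal H(k)\to\mathcal H(U)$ and compose with the section $U\to V\times_kU$. We find that $x$ and $x'$ are genuinely homotopic in the sheaf $X\times_kU$ on $Sm/U$.
\end{remark}

A sheaf $\sG$ is \emph{$\A^1$-invariant} if $\sG(V)\to\sG(\A^1_V)$ is bijective for all $V\in Sm/U$.

\begin{definition}
A subsheaf $\sF'\subset\sF$ is a \emph{block} if there is a finite chain $\sF=\sF_0\supset\dots\supset\sF_n=\sF'$ in which each $\sF_{i+1}$ is the fibre, over a global section, of a morphism from $\sF_i$ to an $\A^1$-invariant sheaf of sets.
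\end{definition}

\begin{lemma}
\label{lemma block}
Let $\sF'\subset\sF$ be a block and let $x\in\sF'(U)$. If $x'\in\sF(U)$ is genuinely homotopic to $x$ in $\sF$, then $x'\in\sF'(U)$, and $x'$ is genuinely homotopic to $x$ in $\sF'$.
\end{lemma}

\begin{proof}
We may assume that $\sF'$ is the fibre $\sF_g$ of a morphism $\sF\to\sG$ over $g\in\sG(U)$, with $\sG$ an $\A^1$-invariant sheaf. The functor $L_{\A^1}$ is obtained by alternately applying the singular construction $\Sing$ and Nisnevich localization, and passing to the colimit \cite[\S2, Lemma 3.20 and \S3, Lemma 2.6]{MV}. Both operations fix $\sG$. Both commute with taking the fibre over $g$: the first because it preserves limits, and the second because it preserves homotopy fibre products and $\sG$ is simplicially discrete. Hence $L_{\A^1}(\sF_g)\simeq(L_{\A^1}\sF)_g$. The value of the right side on $U$ is the union of the components of $(L_{\A^1}\sF)(U)$ that map to $g$.
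\end{proof}

\begin{example}
\label{example invariant}
We will use three kinds of $\A^1$-invariant sheaves on $Sm/U$.
\begin{enumerate}[label=$(\alph*)$]
\item The sheaf $C\times_kU$, for a smooth projective curve $C$ of genus $>0$.
\item The sheaf $\Div$, whose sections over $V$ are the effective divisors on $V$ disjoint from $V_K$. Such divisors can be pulled back along any morphism in $Sm/U$. A prime divisor on $\A^1_V$ that dominates no component of $V$ comes from $V$, which gives the invariance. The same applies to $V\mapsto\Div(V\times_UU')$, for $U'$ finite \'etale over $U$.
\item The sheaf $V\mapsto\Hom_{\kappa(f)}(V_{\eta_f},\Omega)$, for a finite $\kappa(f)$-scheme $\Omega$. Indeed, $V_{\eta_f}$ is reduced, and for a reduced ring $A$ the elements of $A[T]$ integral over $A$ lie in $A$.
\end{enumerate}
\end{example}

We will often use that any two sections of $\PP^1_U$ are chain homotopic. This holds because $\mathrm{SL}_2(R)$ acts transitively on them and is generated by elementary matrices.

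\section{Local models of ruled surfaces}
\label{section models}

Let $X$ be as in Theorem \ref{theorem ruled}. By the classification of surfaces over a field \cite[Chapter III, Theorems 2.1 and 2.2]{Kollar}, there are morphisms
\[
X\longrightarrow X_0\longrightarrow C,
\]
where $C$ is a smooth projective curve of genus $>0$, the surface $X_0$ is smooth over $k$ and is a conic bundle over $C$, and $X\to X_0$ is a sequence of blowups at closed points. These points are separable over $k$, since $(-1)$-curves are defined over the separable closure. Over $\bar k$ the morphism $X_0\to C$ is the ruling, so its generic fibre is smooth and it has a section. In particular, no geometric fibre is a double line.

\begin{notation}
\label{notation gamma}
For $\gamma\colon U\to C$, put $X_\gamma=X\times_CU$. In this section we assume that $\gamma$ is dominant and that $c=\gamma(u)$ is a closed point, and we fix a section $x\in X_\gamma(U)$. The generic fibre $X_K$ of $X_\gamma$ is then isomorphic to $\PP^1_K$. We regard $\Lambda=\sO^h_{C,c}$ as a subring of $R$, and we replace $X$ and $X_0$ by their base changes to $\Lambda$.
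\end{notation}

Either $X_0$ is smooth over $\Lambda$, or it has an equation
\begin{equation}
\label{eqn conic}
\Nm_{\Lambda'/\Lambda}(\zeta)=tZ^2,
\end{equation}
where $\Lambda'$ is a quadratic \'etale $\Lambda$-algebra and $t$ is a uniformizer. Indeed, in the second case the polar form of the closed fibre has rank $2$, in every characteristic. So a nondegenerate binary form splits off, and such a form is similar to a norm form. The remaining coefficient is a uniformizer because $X_0$ is regular. In the smooth case, $t$ will denote any uniformizer.

\begin{definition}
A \emph{model} is a $U$-scheme $E\simeq\PP^1_U$ together with an isomorphism $E_K\simeq X_K$. We write $\Ind(E)\subset E$ for the indeterminacy locus of $E\dashrightarrow X_\gamma$. We view $E$ and $X_\gamma$ as subsheaves of the sheaf $V\mapsto X_K(V_K)$ on $Sm/U$. A model is \emph{adapted} if it contains a block of $X_\gamma$ that contains $x$.
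\end{definition}

Fix a finite $U$-morphism $\psi\colon X_\gamma\to\PP^1_U$. One obtains it by lifting two sections of a high power of an ample line bundle that have no common zero on the closed fibre. On a model $E$ with homogeneous coordinates $Y,Z$, we can write $\psi=(A:B)$, where $A,B\in R[Y,Z]$ are forms of the same degree without a common factor.

\begin{lemma}
\label{lemma indeterminacy}
The set $\Ind(E)$ is defined by $A=B=0$, and has pure codimension $2$ if it is nonempty. Pulling back the ideal $\ideal{A,B}$ defines a morphism of sheaves
\[
\delta\colon X_\gamma\cap E\longrightarrow\Div.
\]
Consequently, if $\sF\subset E$ is a block of $X_\gamma$, then so is $\sF\cap(E\setminus\Ind(E))$.
\end{lemma}

\begin{proof}
As $\psi$ is finite, a rational map $s$ from a normal scheme to $X_\gamma$ is defined exactly where $\psi\circ s$ is. A rational map $(a:b)$ to $\PP^1$ is defined exactly where the ideal $\ideal{a,b}$ is invertible. Since $A$ and $B$ are coprime, their common zero set has pure codimension $2$; in particular, it misses $E_K$. These observations prove the first two assertions. For the last, take the fibre of $\delta|_{\sF}$ over the zero divisor.
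\end{proof}

\begin{definition}
A \emph{chart} at $x$ is a model $E$ together with a reduced closed subscheme $W\supset\Ind(E)$, empty or of pure codimension $2$, such that some block $\sF$ of $X_\gamma$ satisfies
\[
x\in\sF(U)\qquad\text{and}\qquad\sF\subset E\setminus W.
\]
\end{definition}

For a chart, we have inclusions of sheaves $\sF\subset E\setminus W\subset X_\gamma$. Moreover $W$ is finite over $U$, because it misses the section $x$.

\begin{lemma}
\label{lemma smoothening}
Let $E$ be an adapted model and let $z=Y/Z$ be a coordinate on $E$ with $z(x)=0$. For $h\in R\setminus\{0\}$, let $E_h$ be the model with coordinate $z/h$, and let $\infty_h\subset E_h$ be the part of the section at infinity lying over $\{h=0\}$. Then $(E_h,\Ind(E_h)\cup\infty_h)$ is a chart at $x$ for some $h$.
\end{lemma}

\begin{proof}
Suppose that we have a block $\sF\subset E_h\setminus\infty_h$ containing $x$; this is the case for $h=1$. Let $A$, $B$ and $\delta$ be the data attached to $E_h$. If $\delta(x)=0$, we conclude by Lemma \ref{lemma indeterminacy}. Otherwise, choose a prime $f$ occurring in $\delta(x)$.

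Replace $\sF$ by the fibre of $\delta$ through $x$. Then every $s\in\sF(V)$ maps the reduced scheme $V_{\eta_f}$ into the finite $\kappa(f)$-scheme $\Ind(E_h)_{\eta_f}$. By Example \ref{example invariant}$(c)$, we may shrink $\sF$ again so that every $s\colon V\to E_h$ in $\sF$ agrees with $x$ on $V_{\eta_f}$. The scheme $V\otimes_RR/f$ is smooth over the domain $R/f$, so $V_{\eta_f}$ is schematically dense in it. Hence $s$ and $x$ agree on $V\otimes_RR/f$. This means that, near the zeros of $f$, the function $z(s)/h$ is regular and divisible by $f$. Away from these zeros, $E_h$ and $E_{hf}$ coincide. Thus $\sF\subset E_{hf}\setminus\infty_{hf}$.

The forms attached to $E_{hf}$ are $A(fY,Z)/g$ and $B(fY,Z)/g$, where $g$ is the greatest common divisor of all the coefficients of the two numerators. Since $f$ divides $A(0,1)$ and $B(0,1)$, it divides $g$. So the effective divisor $\delta(x)$ strictly decreases when $h$ is replaced by $hf$, and the process stops.
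\end{proof}

We need charts of a particular shape. Let $W\subset E\simeq\PP^1_U$ be a reduced closed subscheme which is finite over $U$, and is empty or of pure codimension $2$. Each generic point of $W$ is closed in its fibre, and therefore lies over some $\eta_f$.

\begin{definition}
\label{definition admissible}
A point of $W$ over $\eta_f$ is \emph{solitary} if it is $\kappa(f)$-rational and is the only point of $W$ over $\eta_f$. We call $W$ \emph{admissible} if all its solitary points lie on a single closed subscheme $D\subset E$ that is finite \'etale of degree $2$ over $U$.
\end{definition}

\begin{remark}
\label{remark solitary}
For the chart of Lemma \ref{lemma smoothening}, a solitary point over a prime $f\mid h$ lies on the section at infinity. Over a prime $f\nmid h$, the chart coincides with $(E,\Ind(E))$. So the chart is admissible as soon as $\Ind(E)$ has no solitary point over a prime $f\nmid h$.
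\end{remark}

\begin{proposition}
\label{proposition chart}
There is a chart $(E,W)$ at $x$ with $W$ admissible.
\end{proposition}

\begin{proof}
The following observation will be used twice. Let $y\colon V\to\PP^1$ be a morphism, and suppose that the ideal of $\{t=y=0\}$ pulls back to $y_0\sO_V$, for a nonzerodivisor $y_0$. Near the zeros of $y_0$, the function $y$ is then regular and divisible by $y_0$. Therefore
\begin{equation}
\label{eqn divide}
\text{$y/y_0$ is a morphism $V\to\PP^1$ that omits $\infty$ on $\{y_0=0\}$.}
\end{equation}

\medskip
\noindent\textbf{Case 1:} $X_0$ is smooth over $\Lambda$.

The smooth conic $E=X_0\times_\Lambda U$ has a section, so it is a model. It is adapted, since $X_\gamma\subset E$. Let $\Sigma\subset X_0$ be the reduced finite set over which $X\to X_0$ is not an isomorphism. It is \'etale over the residue field of $\Lambda$, and its ideal becomes invertible on $X$. Its preimage in $E$ has codimension $2$, and is therefore equal to $\Ind(E)$.

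Apply Lemma \ref{lemma smoothening}. By Remark \ref{remark solitary}, we may assume that $\Ind(E)$ has a solitary point over a prime $f\nmid h$. Then $f\mid t$, the set $\Sigma$ is a single rational point $\sigma$, and $x(\eta_f)$ does not lie over $\sigma$. Hence $x(\eta_f)$, and with it $x(u)$, maps to the proper transform $F\subset X$ of the closed fibre of $X_0$. By Hensel's lemma, $X_0\simeq\PP^1_\Lambda$. Choose a coordinate $y$ on it that vanishes at $\sigma$, so that $\Ind(E)\subset\{y=0\}$. If $x(u)$ does not lie over $\sigma$, then $(E,\Ind(E))$ is a chart by Lemma \ref{lemma indeterminacy}, and it is admissible.

Otherwise, $x(u)$ maps to the point of $F$ over $\sigma$. The local ring of $X$ at this point is affected only by the blowups centred on the successive proper transforms of the closed fibre. So it is the localization of $\Lambda[y,t/y^m]$ at $\ideal{y,t/y^m}$, for some $m\geq1$. Putting $y_0=y(x)$, we get $y_0\in\fm\setminus\{0\}$ and $t/y_0^m\in\fm$. Let $E'$ be the model with coordinate $\xi=y/y_0$. Pulling back the ideal of $\sigma$ defines a morphism $X_\gamma\to\Div$, which sends $x$ to the divisor of $y_0$. By \eqref{eqn divide}, its fibre through $x$ is contained in $E'\setminus\{\xi=\infty,\ y_0=0\}$. The formulas
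\[
y=y_0\xi,\qquad t/y^m=(t/y_0^m)\,\xi^{-m}
\]
show that $E'\dashrightarrow X_\gamma$ is defined along $x=\{\xi=1\}$. By Lemma \ref{lemma indeterminacy}, the set
\[
W=\Ind(E')\cup\{\xi=\infty,\ y_0=0\}
\]
gives a chart. A solitary point of $W$ lies on $\{\xi=\infty\}$ if the prime below it divides $y_0$, and on $\{\xi=0\}$ if it does not. So $W$ is admissible.

\medskip
\noindent\textbf{Case 2:} $X_0$ is given by \eqref{eqn conic}.

Once $\Lambda'$ is split, the equation reads $\zeta_1\zeta_2=tZ^2$. Each of $\zeta_1/Z$ and $\zeta_2/Z$ is then a morphism to $\PP^1$, and $y=\zeta_1/Z$ exhibits $X_0$ as the blowup of $\PP^1_\Lambda$ at $\{t=y=0\}$. If $R'=R\otimes_\Lambda\Lambda'$ is not local, then $\Lambda\to R$ factors through a local factor of $\Lambda'$. Replacing $\Lambda$ by this factor and $X_0$ by $\PP^1_\Lambda$, we return to Case 1.

Assume that $R'$ is local. Put $U'=\Spec R'$ and denote conjugation by a bar. The node is the only $\kappa$-point of the closed fibre of $X_0\times_\Lambda U$. So the image of $x$ in $X_0$ is $(\zeta:Z)=(\zeta_0:1)$, with $\zeta_0\in\fm R'$ and $\zeta_0\bar\zeta_0=t$. Let $E$ be the smooth conic $\Nm_{R'/R}(\zeta')=Z^2$, made into a model by $\zeta=\zeta_0\zeta'$, and let $D=\{Z=0\}\simeq U'$. Over $U'$, the model $E$ has a coordinate $\xi$ for which
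\begin{equation}
\label{eqn coordinates}
\zeta_1/Z=\zeta_0\xi,\qquad\zeta_2/Z=\bar\zeta_0\xi^{-1},\qquad D=\{\xi=0,\infty\},\qquad x=\{\xi=1\}.
\end{equation}
Pulling back the ideal of $\{t=y=0\}$ defines a map $X_\gamma(V)\to\Div(V\times_UU')$. By \eqref{eqn divide}, a section in the fibre through $x$ extends to a morphism $V\times_UU'\to E$, and hence by descent to a morphism $V\to E$. Thus $E$ is adapted.

The set $\Ind(E)$ lies over $\{t=0\}$. By \eqref{eqn coordinates}, its preimage over $U'$ contains $\{\xi=\infty,\ \zeta_0=0\}$ and $\{\xi=0,\ \bar\zeta_0=0\}$. So $\Ind(E)$ meets $D$ over $\eta_f$ for every $f\mid t$, and all its solitary points lie on $D$. If $X\to X_0$ is an isomorphism over the node, then \eqref{eqn coordinates} shows that $x$ misses $\Ind(E)$. In this case $(E,\Ind(E))$ is an admissible chart.

If the node is blown up, then $\ideal{\zeta_0,\bar\zeta_0}$ is a principal ideal of the local ring $R'$. One of the two generators divides the other, so by conjugation they are associates. Then $\Ind(E)$ contains the whole of $D_{\eta_f}$ for every $f\mid t$, and has no solitary point. We conclude by Lemma \ref{lemma smoothening} and Remark \ref{remark solitary}.
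\end{proof}

\section{The case of an open subscheme of the projective line}
\label{section open}

In this section we classify the homotopy classes in an admissible chart. Let $W\subset\PP^1_U$ be as in Definition \ref{definition admissible}, and put $P=\PP^1_U\setminus W$. Let $M=RY\oplus RZ$ be the module of linear forms, and let $N\subset M$ consist of the forms that vanish on $W$. Every section of $\PP^1_U$ is the zero scheme of a unimodular element of $M$, unique up to a unit, which we call its \emph{equation}.

\begin{theorem}
\label{theorem open}
Assume that $W$ is admissible. For $x,x'\in P(U)$ with equations $\ell,\ell'$, the following are equivalent:
\begin{enumerate}[label=$(\alph*)$]
\item $x$ and $x'$ are chain homotopic in $P$;
\item $x$ and $x'$ are genuinely homotopic in $P$;
\item $\ell'-\lambda\ell\in N$ for some $\lambda\in R^\times$.
\end{enumerate}
\end{theorem}

Clearly $(a)$ implies $(b)$. The next implication does not use admissibility.

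\begin{proposition}
\label{proposition Picard}
Condition $(b)$ implies condition $(c)$.
\end{proposition}

\begin{proof}
For $V\in Sm/U$, let $\mathcal B(V)$ be the groupoid of pairs $(L,\varphi)$, where $L$ is a line bundle on $V$ and $\varphi$ is a nowhere vanishing section of $L\boxtimes\sO(1)$ on $V\times_UW$. Line bundles and their sections satisfy descent, so $\mathcal B$ is a Nisnevich stack.

We claim that $\mathcal B(V)\to\mathcal B(\A^1_V)$ is an equivalence. Since $V$ is regular, $\Pic V=\Pic\A^1_V$. The scheme $V\times_UW$ is smooth over $W$, hence reduced, and $A[T]^\times=A^\times$ for every reduced ring $A$. So if $L$ comes from $V$, every nowhere vanishing section of $L\boxtimes\sO(1)$ on $\A^1_V\times_UW$ comes from $V\times_UW$. This proves essential surjectivity. Full faithfulness follows from the same fact about units, applied to $V$.

Thus the nerve of $\mathcal B$ is an $\A^1$-local space. There is a morphism
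\[
P\longrightarrow\mathcal B,\qquad s\longmapsto\bigl(s^*\sO(1),\ s^*Z\otimes Y-s^*Y\otimes Z\bigr);
\]
the displayed section vanishes exactly on the graph of $s$, which misses $V\times_UW$. This morphism factors up to homotopy through $L_{\A^1}P$. So $(b)$ implies that $(\sO_U,\ell|_W)$ and $(\sO_U,\ell'|_W)$ are isomorphic in $\mathcal B(U)$, which is $(c)$.
\end{proof}

To construct homotopies when $D$ is connected, we need a polynomial identity.

\begin{lemma}
\label{lemma polynomial}
Let $R'$ be a local quadratic \'etale $R$-algebra with basis $1,\mu$. Let $a,b$ be variables and put $e=b-\mu a$. There exists $g\in R'[a,b]$ such that $g(0,0)$ is a unit and $1+eg$ is a unimodular element of the free $R[a,b]$-module $R'[a,b]$.
\end{lemma}

\begin{proof}
Put $\tau=\mu+\bar\mu$, $n=\mu\bar\mu$ and $\rho=\tau^2-4n-\mu$. The residues of $\mu$ and $\rho$ do not lie in $\kappa$, so $\mu$, $\rho$ and $\rho-\bar\rho$ are units. For $\beta=r+r'\mu$ with $r,r'\in R$, write $[\beta]=ra+r'b$, so that $[\beta]\equiv\beta a$ modulo $e$. Define elements of $R[a,b]$ by
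\[
p_0=1+(\tau+b)(2+a),\qquad q=(\tau+b)^3-([\mu^2]+2n)\,p_0,\qquad p=p_0-[\rho^{-1}]\,q.
\]
Then $\ideal{p,q}=\ideal{p_0,(\tau+b)^3}$ is the unit ideal. Substituting $b=\mu a$ and using $\mu^2=\tau\mu-n$, we find that, modulo $e$,
\begin{align*}
p_0&\equiv(1+2\tau)+(\tau+2\mu)\,a+\mu a^2,\\
q&\equiv(\tau^3-4n\tau-2n)+\mu\rho\,a,\\
p&\equiv(1+2\tau)+\mu\rho^{-1}(3\rho-\bar\rho)\,a.
\end{align*}
Put $\theta=(3\rho-\bar\rho)/\rho^2$. Then $p-\theta q$ is congruent modulo $e$ to its constant term $\lambda$. Moreover,
\[
\theta-\bar\theta=\frac{(\rho-\bar\rho)^3}{(\rho\bar\rho)^2}
\]
is a unit, so $1,\theta$ is a basis of $R'$. Hence $p-\theta q$ is unimodular. In particular $\lambda\notin\fm R'$, that is, $\lambda$ is a unit of $R'$.

We can therefore write $\lambda^{-1}(p-\theta q)=1+eg$, and this element is unimodular. If $g(0,0)$ were in $\fm R'$, the linear terms of both $p$ and $q$ would vanish modulo $\fm$. This is impossible, because $\mu\rho$ is a unit.
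\end{proof}

\subsection*{Proof of Theorem \ref{theorem open}}
It remains to show that $(c)$ implies $(a)$. We may assume that $W\neq\emptyset$ and that $\ell'\in\ell+N$. A unimodular element of $M[T]$ defines a morphism $\A^1_U\to\PP^1_U$. If the element lies in $\ell+N[T]$, this morphism misses $W$. We will join $\ell$ to a unit multiple of $\ell'$ by such elements.

Let $D=\Spec R'$ be as in Definition \ref{definition admissible}. Since $\sO(1)(-D)\simeq\sO(-1)$ has no cohomology, restriction to $D$ and a trivialization of $\sO(1)|_D$ identify $M$ with $R'$. As $W$ is reduced, we have $N=\bigcap_fN_f$, where $f$ runs over the finitely many primes with $W_{\eta_f}\neq\emptyset$, and $N_f$ consists of the forms vanishing at all points of $W_{\eta_f}$. If there is a solitary point over $\eta_f$, then $N_f$ is the corresponding prime ideal of $R'$. If there is none, then $N_f=fR'$, because a nonzero linear form over a field vanishes at just one point, which is rational. Thus $N$ is a proper ideal of $R'$, and is an intersection of primes of height $1$.

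\medskip
\noindent\textbf{Case A:} $R'=R\times R$.

Here we use linear homotopies, as in \cite[Proposition 4.10]{BS-naive}. Write $D=D_1\amalg D_2$, $N=I_1\times I_2$, $\ell=(a_1,a_2)$ and $\ell'=(a_1',a_2')$. If $a_2$ or $a_2'$ is not a unit, then $x$ or $x'$ passes through the closed point of $D_2$. In that case $W$ misses $D_2$, and the description of $N$ gives $I_1\subset I_2$. The same holds with the indices exchanged. After renumbering, we may therefore assume that $a_1$ is a unit and $I_1\neq R$. Then $a_1'$ is also a unit.

If $a_2'$ is a unit, take the line segments from $(a_1,a_2)$ to $(a_1,a_2')$ and from there to $(a_1',a_2')$. If it is not, then $I_1\subset I_2$, so $(a_1/a_1')\ell'=(a_1,a_1a_2'/a_1')$ lies in $\ell+N$, and we take the segment from $\ell$ to this element. Each of these segments is unimodular, since one of its coordinates is a constant unit.

\medskip
\noindent\textbf{Case B:} $R'$ is local.

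Now $R'$ is factorial, so $N=\pi R'$ with $\pi\in\fm R'$. The unimodular element $\ell$ is a unit of $R'$, and we can write $\ell'=\ell(1+\pi\nu)$ with $\nu\in R'$. Take $\mu$ and $g$ as in Lemma \ref{lemma polynomial}. For $\omega\in R'$, define $a_\omega,b_\omega\in R$ by $b_\omega-\mu a_\omega=\pi\omega$. These are $R$-linear functions of $\omega$ with coefficients in $\fm$. Therefore
\[
\omega\longmapsto\omega\,g(a_\omega,b_\omega)
\]
is a polynomial self-map of $R'\simeq R^2$, whose reduction modulo $\fm$ is the linear automorphism given by multiplication by $g(0,0)$. By Hensel's lemma, it takes the value $\nu$ at some $\omega$. The element
\[
\ell\cdot\bigl(1+T\pi\omega\,g(Ta_\omega,Tb_\omega)\bigr)\in\ell+N[T]
\]
is unimodular by Lemma \ref{lemma polynomial}, and it joins $\ell$ to $\ell'$. \qed

\begin{remark}
\label{remark example}
Consider the example from the proof of \cite[Theorem 4.1]{BS-naive}. Here $X$ is the blowup of $\PP^1\times C$ at $\{t=y=0\}$, the ring $R$ is $k[a,b]^h_{\ideal{a,b}}$, and $\gamma^*t=a(a+b^2)$. The sections $x$ and $x'$ are given by $y=a$ and $y=a(1+b)$. In the coordinate $\xi=y/a$, the block on which $\ideal{t,y}$ pulls back to $\ideal{a}$ is $P=\PP^1_U\setminus W$, where
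\[
W=\{\xi=\infty,\ a=0\}\ \amalg\ \{\xi=0,\ a+b^2=0\}.
\]
Condition $(c)$ asks for a unit congruent to $1$ modulo $a$ and to $1+b$ modulo $a+b^2$. There is none, since $b\notin\ideal{a,b^2}$. By Remark \ref{remark base change}, Lemma \ref{lemma block} and Proposition \ref{proposition Picard}, the sections $x$ and $x'$ are distinct in $\piA(X)(U)$.

They do agree in $\sS^2(X)(U)$. Cover $\A^1_U$ by $\{1+bT\neq0\}$ and $\A^1\times(U\setminus\{u\})$, and map these open sets to $P$ by $\xi=1+bT$ and $\xi=1$ respectively. Locally on the overlap, one of $a$ and $a+b^2$ is invertible, and the two maps are joined by a segment in $\xi^{-1}$ or in $\xi$. So they glue to a homotopy in $\sS(X)$. To produce a genuine homotopy by \cite[Lemma 4.1]{BHS}, one would need a chain homotopy on the entire overlap, and by the above none exists. That an $\A^1$-local space can detect more than its $\A^1$-invariant quotient sheaves do was discovered by Ayoub \cite{Ayoub}.
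\end{remark}

\section{Proofs of the main theorems}
\label{section proofs}

We first dispose of the morphisms $\gamma$ excluded in Notation \ref{notation gamma}.

\begin{lemma}
\label{lemma constant}
Let $X\to X_0\to C$ be as at the beginning of Section \ref{section models}. If the image of $\gamma\colon U\to C$ is a single point $c$, then any two sections of $X_\gamma$ are chain homotopic.
\end{lemma}

\begin{proof}
Suppose first that $X=X_0$. If the fibre $X_c$ is smooth, then $X_\gamma\simeq\PP^1_U$ as soon as it has a section. If $X_c$ is singular, its normalization is a projective line over a quadratic \'etale $k(c)$-algebra. As $U$ is normal, a section either is the constant map to the node, or lifts to the normalization. In both cases it is chain homotopic to the constant map to the node.

Now let $X\to X'$ be the blowup of a closed point $p\in X'_c$, and assume the result for $X'$. A morphism from $U$ or $\A^1_U$ to $X'_c$ that does not factor through $p$ lifts uniquely to $X$. Indeed, its source is normal and integral, and the proper transform of the reduced fibre is finite over that fibre and isomorphic to it away from $p$. A homotopy that factors through $p$ is constant. The lifts of a morphism $U\to p$ are the sections of $\PP^1_U$, which are all chain homotopic. The result for $X$ follows.
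\end{proof}

\subsection*{Proof of Theorem \ref{theorem ruled}}
Let $x,x'\in X(U)$ have the same image in $\piA(X)(U)$. We have to show that they are chain homotopic. By Remark \ref{remark base change}, Lemma \ref{lemma block} and Example \ref{example invariant}$(a)$, they lie over the same morphism $\gamma\colon U\to C$ and are genuinely homotopic in $X_\gamma$. By Lemma \ref{lemma constant}, we may assume that $\gamma$ is as in Notation \ref{notation gamma}.

Proposition \ref{proposition chart} provides an admissible chart $(E,W)$ at $x$, and so a block $\sF\subset E\setminus W$ containing $x$. By Lemma \ref{lemma block}, the section $x'$ lies in $\sF$ and is genuinely homotopic to $x$ in $\sF$, hence in $E\setminus W$. By Theorem \ref{theorem open}, the two sections are chain homotopic in $E\setminus W$. Composing with the morphism $E\setminus W\to X_\gamma\to X$ finishes the proof. \qed

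\medskip

For geometrically rational surfaces, we adapt Koll\'ar's method of deforming combs with conjugate teeth \cite{Kollar-specialization}. A symmetry of the comb lets us extract morphisms from an unbroken affine line.

\begin{proposition}
\label{proposition rational}
Let $X$ be a smooth projective geometrically rational surface over a field $F$, and let $p\in X(F)$. Then the canonical morphism $\Spec\sO^h_{X,p}\to X$ is chain homotopic to the constant morphism $p$.
\end{proposition}

\begin{proof}
Over $\bar F$ there is a morphism $g\colon\PP^1\to X$ with $g(0)=p$ and $g^*T_X$ ample \cite[Chapter IV, Theorem 3.9]{Kollar}. Since $H^1(g^*T_X(-2))=0$, the scheme of such morphisms is smooth over $T_pX$ by $g\mapsto g'(0)$. Hence, over a finite separable extension $F'$ of $F$, there are two of them whose derivatives $v_1,v_2$ at $0$ form a basis of $T_pX\otimes F'$. Fix an integer $n\geq2$ invertible in $F$. Enlarging $F'$ if $F$ is finite, choose $\alpha\in F'^\times$ with $F'=F(\alpha^n)$. Let $g$ be one of the two morphisms, with its parameter rescaled by any element of $F'^\times$, and put $v=g'(0)$.

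Let $\mu_n$ act on $\PP^1\times\A^1$ by $(z,\epsilon)\mapsto(\zeta^{-1}z,\zeta\epsilon)$. The orbit of $\alpha$ is a closed subscheme $\Delta\simeq\mu_n\times\Spec F'$ of $\PP^1$. Let $\mathcal C\to\A^1$ be the blowup of $\PP^1\times\A^1$ along $\Delta\times\{0\}$. Its fibre $\mathcal C_0$ is a comb with handle $\PP^1$ and with teeth indexed by $\Delta$. Define a $\mu_n$-invariant morphism $G_0\colon\mathcal C_0\to X$ by sending the handle to $p$ and by using $g(\epsilon/(z-\alpha))$ on the tooth over $\alpha$.

Let $o$ be the point $z=0$ of the handle. The sheaf $G_0^*T_X(-o)$ is an extension of $\sO(-1)^2$ on the handle by copies of $g^*T_X(-1)$ on the teeth, so its $H^1$ vanishes. By \cite[Chapter II, Theorem 1.7]{Kollar}, evaluation at $z=0$ is a morphism
\[
\Hom_{\A^1}(\mathcal C,X\times\A^1)\longrightarrow\A^1\times X
\]
that is smooth at the $\mu_n$-fixed point $[G_0]$. Choose $\mu_n$-eigenfunctions near $[G_0]$ that restrict to a regular system of parameters of the fibre. Their zero scheme is $\mu_n$-stable, and is \'etale over $\A^1\times X$ at $[G_0]$. We thus get an equivariant section over the henselization of $\A^1\times X$ at $(0,p)$. In other words, we get a family $G(z,\epsilon,y)$ extending $G_0$, with
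\[
G(0,\epsilon,y)=y,\qquad G(\zeta^{-1}z,\zeta\epsilon,y)=G(z,\epsilon,y).
\]

The morphism $(T,\epsilon)\mapsto(\epsilon^{n-1}T,\epsilon)$ from $\A^2$ to $\PP^1\times\A^1$ misses the centre of the blowup. So $G(\epsilon^{n-1}T,\epsilon,y)$ is defined for all $T\in\A^1$, and it is invariant under $\epsilon\mapsto\zeta\epsilon$. With $r=\epsilon^n$, it descends to a morphism
\[
H\colon\A^1\times(\A^1\times X)^h_{(0,p)}\longrightarrow X,\qquad H(0,r,y)=y,\qquad H(T,0,p)=p.
\]

We compute the derivative of $H(1,r,p)$ at $r=0$. The $T_pX$-valued function $\nu(z)=\partial_\epsilon G(z,0,p)$ is regular on $\PP^1\setminus\Delta$. Near the node over $\alpha$, the handle is defined by $\epsilon/(z-\alpha)$, so the principal part of $\nu$ at $\alpha$ is $v/(z-\alpha)$. By invariance, its principal part at $\zeta\alpha$ is $\zeta^2v/(z-\zeta\alpha)$. In local coordinates at $p$, the function $G(z,\epsilon,p)$ vanishes on $z=0$ and on $\epsilon=0$, so its expansion at the origin is $z\epsilon(\nu'(0)+\cdots)$. Hence
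\[
\partial_rH(1,0,p)=\nu'(0)=-n\Tr_{F'/F}(v/\alpha^2).
\]

The trace is surjective, and $v$ may be any nonzero multiple of $v_1$ or $v_2$. So we can make two choices, giving $H_1$ and $H_2$, for which these derivatives form a basis of $T_pX$. Then
\[
(r_1,r_2)\longmapsto H_2\bigl(1,r_2,H_1(1,r_1,p)\bigr)
\]
is \'etale at the origin, and identifies $\Spec\sO^h_{\A^2,0}$ with $\Spec\sO^h_{X,p}$. The homotopies $H_2$ and $H_1$ join this morphism to the constant one.
\end{proof}

\subsection*{Proof of Theorem \ref{theorem surfaces}}
For a proper non-uniruled surface over a perfect field, \eqref{eqn comparison} is an isomorphism by \cite[Theorem 3.14 and Corollary 3.15]{BHS}. In view of Theorem \ref{theorem ruled}, we may therefore assume that $X$ is geometrically rational.

Since $\kappa$ is separably generated over $k$ and $R$ is henselian, $R\to\kappa$ has a $k$-algebra section. Let $x\in X(U)$ have reduction $\bar x\in X(\kappa)$. Then $x$ factors through the henselization of $X_\kappa$ at $\bar x$. By Proposition \ref{proposition rational}, it is chain homotopic to the composite of $U\to\Spec\kappa$ with $\bar x$. If $x$ and $x'$ agree in $\piA(X)(U)$, then $\bar x$ and $\bar x'$ agree in $\piA(X)(\Spec\kappa)$. By the theorem of Asok and Morel recalled in the introduction, $\bar x$ and $\bar x'$ are chain homotopic. Hence so are $x$ and $x'$.

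The last assertion holds because a uniruled surface over an algebraically closed field of characteristic $0$ is birationally ruled. \qed

\subsection*{Proof of Theorem \ref{theorem threefold}}
Blow up the origin of an abelian threefold $A$, and then a smooth cubic $C$ in the exceptional plane. The reduced fibre over the origin is now the union of $\PP^2$ and a $\PP^1$-bundle over $C$, which meet along a section $\Gamma$ of the bundle. By Bertini's theorem, there is a smooth curve that misses $\Gamma$ and meets each of the two surfaces transversally, in a nonempty set. Let $X$ be the blowup along this curve. The reduced fibre of $X\to A$ over the origin is $F_1\cup F_2$, where $F_1$ is rational, $F_2$ is birationally ruled over $C$, and $F_1\cap F_2=\Gamma$. Let $e\subset F_2$ be one of the new exceptional curves, lying over $c\in C$. Note that $e\cap F_1=\emptyset$.

Put $U=\Spec\sO^h_{C,c}$, and let $\mathcal E\subset X(U)$ be the set of $C$-morphisms $U\to F_2$ that send $u$ into $e$. Let $h\colon\A^1_U\to X$ have one end in $\mathcal E$. Since $A$ contains no rational curves, $h$ lands in $F_1\cup F_2$, and so in $F_2$ by irreducibility. Since $C$ has genus $1$, it is a $C$-morphism. Then $h^{-1}(e)$ is a nonempty divisor supported in $\A^1_u$, so its support is all of $\A^1_u$. Thus $\mathcal E$ is stable under chain homotopy. In particular, no element of $\mathcal E$ is chain homotopic to a constant morphism.

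Now choose a section $\sigma$ of $F_2\to C$ over an open neighbourhood $V$ of $c$, with $\sigma(c)\in e$. We use an argument of Morel \cite[\S6.1]{Morel}. Over $k(C)$, the section $\sigma$ is chain homotopic in $F_2$ to the generic point of $\Gamma$, which is chain homotopic in $F_1$ to a point $p\in F_1(k)$. After shrinking $V$, we may assume that $\sigma|_{V\setminus\{c\}}$ is chain homotopic to $p$. Then $\sigma$ factors in $\mathcal H(k)$ through the homotopy cofibre $V/(V\setminus\{c\})$, with the base point going to $p$. By homotopy purity \cite[\S3, Theorem 2.23]{MV}, this cofibre is $\A^1$-equivalent to $\PP^1$, and $\piA(\PP^1)$ is trivial. So the element $\sigma|_U$ of $\mathcal E$ has the same image in $\piA(X)(U)$ as the constant morphism $p$. \qed

\end{document}
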